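\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Oe}{O(e^{-c/h})}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

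\title[Exact decay rates]{Exact decay rates in forbidden regions for non-integrable Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a compact real-analytic surface and $V$ a real-analytic potential. We determine the true exponential size of the excited eigenfunctions of $-h^2\Delta_g+V$ attached to a KAM torus, without assuming integrability. For $h$ outside a thin set, every non-degenerate Diophantine torus carries a WKB state whose amplitude is holomorphic on a fixed complex neighbourhood. Under a further classical condition, which holds on open sets of potentials, this state describes true eigenfunctions up to $\Oe$.

We deduce pointwise asymptotics on $h$-independent open subsets of the forbidden regions. The decay rate is the imaginary part of the action on the complexified torus. Where the torus touches the caustic $\{V=E\}$, this rate equals the Agmon distance along one geodesic and is strictly larger beside it. We also obtain sharp restriction bounds and an asymptotic formula for nodal intersections.
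\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact real-analytic surface and $V:M\to\R$ a real-analytic potential. We write $P=-h^2\Delta_g+V$ and $p=|\xi|_g^2+V$, and $\pi:T^*M\to M$ is the projection. Fix a regular value $E>\min V$ of $V$. The energy surface and the caustic are
$$\Sigma_E=\{p=E\},\qquad \Lambda_E=\{V=E\}.$$

\subsection*{Agmon-Lithner estimates and their reverse}
Let $d_E$ be the distance to $\{V\le E\}$ in the metric $(V-E)_+g$. Normalized eigenfunctions with eigenvalue $E+o(1)$ satisfy \cite{Hel}
\begin{equation}\label{agmon}
|u_h(y)|\le C_\epsilon e^{-(d_E(y)-\epsilon)/h},\qquad \epsilon>0.
\end{equation}
Toth and Wu \cite{TW} proved a partial converse under a \emph{control assumption}, namely that $u_h$ has at least polynomial mass arbitrarily close to $\Lambda_E$ on the allowed side. For a geometric constant $\tau_0\ge1$ and annuli $\mathcal A\subset\{V>E\}$ near the caustic, they obtained
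\begin{equation}\label{tw}
\|e^{\tau_0d_E/h}u_h\|_{H^1_h(\mathcal A)}\ge e^{-o(1)/h}.
\end{equation}
They applied this to restrictions and nodal intersections, and showed by separation of variables that control can fail.

The underlying question is how large an excited eigenfunction actually is at a given point where it decays. We answer it, near the region they occupy, for states attached to KAM tori. The hypotheses concern only the classical flow.

\begin{defn}\label{kam}
We call $\cT\subset\Sigma_E$ a \emph{non-degenerate KAM torus} if $\cT=\kappa(\T^2\times\{0\})$ for a real-analytic symplectic embedding $\kappa=(x,\xi)$ of a neighbourhood of $\T^2\times\{0\}\subset\T^2\times\R^2$ such that
$$p\circ\kappa(\theta,I)=E+\omega\cdot I+\tfrac12\langle\Theta I,I\rangle+O(|I|^3),\qquad \kappa^*(\xi\,dx)=(A+I)\cdot d\theta+df,$$
where $\omega$ is Diophantine and, with $\omega^\perp=(\omega_2,-\omega_1)$,
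\begin{equation}\label{twist}
\langle\Theta\omega^\perp,\omega^\perp\rangle\ne0,\qquad \langle\Theta\omega^\perp,A\rangle\ne0.
\end{equation}
\end{defn}

The first condition in \eqref{twist} is the usual isoenergetic twist. The second says that the mean potential energy changes as one moves across $\cT$ in $\Sigma_E$. Let $\bar V$ be the mean of $V$ over $\cT$, and let $\cT^-$ be the image of $\cT$ under $\xi\mapsto-\xi$. The two tori are equal or disjoint.

\begin{defn}\label{iso}
The torus $\cT$ is \emph{isolated} if no invariant probability measure supported in a single component of $\Sigma_E\setminus(\cT\cup\cT^-)$ gives $V$ the mean $\bar V$.
\end{defn}

Section \ref{examples} exhibits open sets of analytic data $(g,V)$ with such tori.

Fix an integer $N\ge8$. Our results hold for small $h$ in a set $\cH$, independent of $\cT$, with $|(0,b]\setminus\cH|=O(b^{N-6})$. In Theorem \ref{thm1} we construct on every non-degenerate KAM torus a WKB state $w_h$ whose amplitude is holomorphic, bounded and elliptic on a \emph{fixed} complex neighbourhood, with
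\begin{equation}\label{up1}
(P-E(h))w_h=\Oe,\qquad E(h)=E+O(h).
\end{equation}
If $\cT$ is isolated, Theorem \ref{thm2} gives true eigenfunctions $u_h=\Re(c_hw_h)+\Oe$.

Since the amplitude is holomorphic, the WKB formula remains valid where $u_h$ is exponentially small. Write $x(\theta)=x(\theta,0)$, $\xi(\theta)=\xi(\theta,0)$, and let $S(\theta)=A\cdot\theta+f(\theta,0)$ be the action, so that $dS=\xi\,dx$. For $y$ just outside $\pi(\cT)$ we solve $x(z)=y$ with $z$ complex, regard $S$ as a function of $y$, and put $\psi=\Im S$. If $\pi(\cT)$ touches $\Lambda_E$, it does so at four points. By Theorem \ref{thm3}, each is the vertex of a sector $\cO\subset\{V>E\}$ in which, locally uniformly,
\begin{equation}\label{up2}
C^{-1}e^{-\psi(y)/h}\le|u_h(y)|\le Ce^{-\psi(y)/h}.
\end{equation}
Here $\psi=d_E$ on one Agmon geodesic and $\psi>d_E$ in the rest of $\cO$. In particular, close to the caustic \eqref{tw} holds with $\tau_0=1$ and right side $ch^{1/4}$, although $d_E$ is the wrong rate at almost every point of $\cO$. If $\pi(\cT)$ misses $\Lambda_E$, then control fails and \eqref{agmon} is nowhere sharp in $\{V>E\}$. Thus the failure found in \cite{TW} does not require symmetry.

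Beyond a fold of $\pi|_\cT$ we obtain $u_h=\Re(b_he^{iS/h})$ with $|b_h|\asymp1$. For arcs $H$ in that region along which $d\Re S\neq0$, Theorem \ref{thm4} gives restriction bounds with the exact exponent, and
\begin{equation}\label{up3}
\#(\{u_h=0\}\cap H)=\frac1{\pi h}\int_H|d\Re S|+O(1).
\end{equation}

\begin{rem}
The regions where we obtain asymptotics are independent of $h$, but may be small. We say nothing about eigenfunctions in resonant or chaotic zones. Geodesic flows violate the second condition in \eqref{twist}, and the proof uses $\dim M=2$ in an essential way.
\end{rem}

Lower bounds related to \eqref{tw} appear in \cite{Wu,CT2}, and $O(h^{-1})$ bounds on nodal intersections in \cite{CT}. Martinez \cite{Ma} and Dalla Venezia and Martinez \cite{DM} showed that the Agmon exponent is attained in tunnelling problems, under a hypothesis on the state inside the well. The result closest to \eqref{up2} is that of Galkowski and Toth \cite{GT}, who proved upper bounds with rate $\psi$ beyond a fold for joint eigenfunctions of quantum integrable systems. The formal use of complexified tori in non-separable problems goes back to Wilkinson \cite{Wi}; see \cite{AR} for states near the bottom of a well. Quasimodes on KAM tori are due to Lazutkin \cite{La} and Colin de Verdi\`ere \cite{CdV}, and Popov \cite{Po} reduced their error to $O(e^{-c/h^{1/\varrho}})$ with $\varrho>1$. Such errors are much larger than $e^{-\psi/h}$. We know of no published asymptotics like \eqref{up2} at a fixed excited energy without integrability.

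We do not try to sum the WKB series. Instead we expand a true eigenfunction in states labelled by quantized actions (section \ref{model}). We then show that the coefficients decay at a uniform exponential rate on all scales from $h$ to $1$, using a weight that grows only across non-resonant tori (section \ref{weights}). These coefficients yield the Fourier series of the amplitude.

Several ingredients are borrowed. The use of KAM tori as barriers, modulo $O(h^\infty)$, is due to Shnirelman (addendum to \cite{La}). Excluding coincidences of eigenvalues through their speeds follows Gomes and Hassell \cite{GH}. We also use Sj\"ostrand's FBI phases \cite{Sj}, the quantum Lie method of \cite{BGP}, and analytic smoothing as in \cite{Ze}.

\section{A lattice model in a neighbourhood of the torus}\label{model}

Put $\mu=4N+8$ and $m=10\mu+1$. Throughout, $h$ is small and $B_t=\{|I|\le t\}\subset\R^2$. Constants $c,C>0$ are independent of $h$ and of the scale $\delta$ introduced below. After finitely many Birkhoff steps we may assume
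$$p\circ\kappa=K^0(I)+O(|I|^m),$$
with $K^0$ a polynomial.

\subsection{Symbols on the lattice}
Let $\cL=h\Z^2-A$, and let $I_0=O(h)$ be a point of $\cL$ closest to $0$. A \emph{symbol} $Y=\sum_{k\in\Z^2} Y_k(I)e^{ik\cdot\theta}$ has coefficients holomorphic in a strip $|\Im I|<r$. We identify it with the matrix
$$Y(I,I')=Y_k\big(\tfrac12(I+I')\big),\qquad I,I'\in\cL,\quad I-I'=hk.$$
Real symbols give Hermitian matrices, and products are given by
$$(XY)_k(I)=\sum_{l+l'=k}X_l(I+hl'/2)\,Y_{l'}(I-hl/2).$$
For $\cG\subset\R^2$ and $L\ge0$, set
$$\|Y\|_{s,r}^{\cG,L}=\sum_ke^{s|k|}\sup_{|\Im I|<r}e^{-L(\dist(\Re I,\cG)-r)_+}|Y_k(I)|.$$
This norm does not increase if $(\cG,r)$ is replaced by $(\cG',r')$ with $r'\le r$ and $\cG'\subset\cG+B_{r-r'}$. When $L=0$ we omit the superscripts. Then $\|\cdot\|_{s,r}$ is an algebra norm, and it dominates the operator norm on $\ell^2(\cL)$ with any weight $e^{W/h}$ for which $\operatorname{Lip}W\le s$.

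\begin{lem}\label{lie}
Let $0<s'<s$, $0<r'<r$ and $\epsilon:=2(s'r')^{-1}\|X\|_{s+hL+s',\,r+r'}\le\frac12$. Put $\ad Y=ih^{-1}[X,Y]$. Then
$$\|\ad^nY\|^{\cG,L}_{s-s',r-r'}\le n!\,\epsilon^n\|Y\|^{\cG,L}_{s,r},\qquad e^{iX/h}Ye^{-iX/h}=\sum_{n\ge0}\frac{\ad^nY}{n!}.$$
\end{lem}

\begin{proof}
The coefficient $(\ad Y)_k(I)$ equals
$$i\sum_{l+l'=k}\int_{-1/2}^{1/2}\Big[l'\cdot\nabla X_l(I+thl')\,Y_{l'}(I-thl)-X_l(I+thl')\,l\cdot\nabla Y_{l'}(I-thl)\Big]dt.$$
The real shift in $Y_{l'}$ costs at most $e^{hL|l|}$. By Cauchy's inequalities, $\ad$ therefore has norm at most $n\epsilon/e$ if we give up $s'/n$ and $r'/n$. Applying this $n$ times proves the bound. The identity holds because left and right multiplication by $X$ are bounded, commuting operators for $\|\cdot\|^{\cG,L}_{s,r}$.
\end{proof}

\subsection{Wave packets}
Complexify $\kappa(\theta,\zeta)$ and put $z=\theta+i\zeta$. The Lagrangians $\{z=\mathrm{const}\}$ are strictly positive, and real canonical maps preserve this property. Hence $z$ and $y=x(\theta,\zeta)$ are holomorphic coordinates near $\T^2\times\{0\}$, and
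$$\phi(z,y):=A\cdot\theta+f(\theta,\zeta)-\tfrac i2\,\zeta\cdot\zeta$$
satisfies
$$d\phi=\xi\,dy-\zeta\,dz,\qquad \Im\phi_{yy}>0,\qquad \det\phi_{zy}\ne0.$$
Let $\chi(\Re z,y)$ be a cutoff equal to $1$ near $\{y=x(\Re z)\}$ and supported close to that set. Let $a=\exp\sum_{l<m}h^la_l(z,y)$, with holomorphic periodic $a_l$ to be chosen. For $I\in\cL\cap B_\rho$, with $\rho$ small, and for holomorphic periodic $b$, define
\begin{equation}\label{eI}
e_I[b](y)=h^{-1}e^{|I|^2/2h}\int_{\T^2}e^{i(\phi(z,y)+I\cdot z)/h}\,a\,b\,\chi\,dz,\qquad e_I=e_I[1].
\end{equation}
The integrand is periodic because $I\in\cL$. Since $\Im\phi\ge c$ on $\supp d\chi$, we may move the contour to $z=\theta+iI$ with error $\Oe$. The exponential factors then combine to $e^{i\Phi/h}$, where
\begin{equation}\label{Phi}
\Phi=\phi(\theta+iI,y)+I\cdot\theta+\tfrac i2|I|^2,\qquad \Im\Phi\ge c\,\dist(y,x(\theta,I))^2.
\end{equation}
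Thus $e_I$ is a superposition of Gaussian packets centred at the points $\kappa(\theta,I)$, and $Fv=\sum v(I)e_I$ is an elliptic Fourier integral operator quantizing $\kappa$.

\begin{prop}\label{reduce}
One can choose $a$ and $s>0$ so that, for small $\rho$, there is a symbol $Q$ with $Q(I,I')=0$ for $|I-I'|>\rho/2$ and with the following properties, where $I,I'\in\cL\cap B_\rho$.
\begin{enumerate}
\item[(a)] $|\langle e_I,e_{I'}\rangle-\delta_{II'}|\le Ch^me^{-s|I-I'|/h}$.
\item[(b)] $Pe_I=\sum_{I'}\overline{Q(I,I')}\,e_{I'}+\Oe$ in $L^2$, if $|I|\le\rho/2$.
\item[(c)] $Q=K+R+R'$, where $K(I)=K^0(I)+O(h)$ is a real polynomial of degree less than $m$, $R$ is real, and
$$\|R\|_{2s,t}^{B_t,h^{-1/2}}\le Ct^m\quad(h^{1/2}\le t\le\rho),\qquad \|R'\|_{2s,\rho}^{B_\rho,s/4h}\le Ch^m.$$
\item[(d)] $|Q(I,I')-K(I)\delta_{II'}|\le C(|I|+h)^me^{-s|I-I'|/h}$.
\end{enumerate}
\end{prop}

\begin{proof}
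\emph{Division.} We have $Pe_I=e_I[b]+\Oe$ with $b=p(y,\partial_y\phi)+O(h)$. Write amplitudes as series $\sum b_{k\beta}e^{ik\cdot z}\zeta^\beta$, with norm $\sum|b_{k\beta}|e^{r_*|k|}r_*^{|\beta|}$. Take $r_*$ so small that all data are holomorphic on a larger domain, and take $\chi$ so that $|\zeta|\le r_*/2$ on its support. For complex $|I|\le r_*/2$, divided differences give
$$b=b|_{\zeta=I}+\sum_j(\zeta_j-I_j)\Delta_jb,\qquad \|\Delta_j\|\le2/r_*.$$
Integration by parts in \eqref{eI} gives
$$e_I[(\zeta_j-I_j)b]=e_I[h\mathcal D_jb]+\Oe\|b\|,\qquad \mathcal D_jb=-ia^{-1}\partial_{z_j}|_y(ab).$$
Let $\Pi_n$ be truncation to $|k|+|\beta|\le n$. Since $\mathcal D_j$ has order one, $T=h\sum_j\mathcal D_j\Delta_j\Pi_n$ has norm at most $Chn$. This is at most $\frac12$ if $n=c/h$ with $c$ small. Also $(1-\Pi_n)b=\Oe\|b\|$ for real $z$ and $|\zeta|\le r_*/2$. Hence, for every amplitude,
$$e_I[b]=e_I[b|_{\zeta=I}]+e_I[Tb]+\Oe\|b\|.$$
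Iterating, $e_I[b]=e_I[q]+\Oe$, where
$$q=\big((1-T)^{-1}b\big)|_{\zeta=I}=\sum_kq_k(I)e^{ik\cdot z},\qquad |q_k(I)|\le Ce^{-r_*|k|}.$$
The function $q$ is holomorphic in $I$. It has an asymptotic expansion in $h$, because omitting $\Pi_n$ changes any fixed iterate $T^lb$ by $O(h^\infty)$. Since $e_I[e^{ik\cdot z}]=e^{-k\cdot(I+hk/2)}e_{I+hk}$, property (b) holds with
$$Q_{-k}(J)=\overline{q_k(\bar J-hk/2)}\,e^{-k\cdot J},\qquad |k|\le\rho/2h.$$
The omitted modes contribute $O(h^{-C}e^{(\rho^2-r_*\rho)/2h})$. So far $Q$ is defined only for $|J|\le r_*/4$. There $|Q_k|\le Ce^{-3r_*|k|/4}$ and $Q\sim\sum h^lQ^{(l)}$, with $Q^{(0)}=p\circ\kappa$.

\emph{The Gram matrix.} Using the contour $\Im z=I$ in both factors, we find
\begin{gather*}
\langle e_{I+hk},e_I\rangle=e^{h|k|^2/2}\int e^{ik\cdot\theta}G(\theta,I)\,d\theta+\Oe,\\
G=h^{-2}\iint e^{i(\Phi(\theta,I,y)-\overline{\Phi(\theta',I,y)})/h}\,a\bar a\,\chi\chi\,dy\,d\theta'.
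\end{gather*}
The phase has non-negative imaginary part, which is positive where the cutoffs vary. Its only critical point with real critical value is $\theta'=\theta$, $y=x(\theta,I)$, and that value is $0$. The point is non-degenerate: a null vector of the Hessian has $\dot y=0$ by \eqref{Phi}, and then $\dot\theta'=0$ since $\det\phi_{zy}\neq0$. Under these conditions, analytic stationary phase \cite[\S2]{Sj} shows that $G$ is, up to $\Oe$, an elliptic symbol holomorphic in a fixed complex neighbourhood, with a uniform expansion in $h$ there.

\emph{Choice of $a$.} Multiply $a$ by $e^{h^lb}$. Modulo $h^{l+1}$, this multiplies the symbol of $F^*F$ by $|e^{h^lb}|^2$. It also conjugates the formal series of $Q$, which changes by $\pm ih^{l+1}H_p\bar b$ modulo $h^{l+2}$. For $l=0,\dots,m-1$ in turn, we first choose $\Re b$ on the real domain so that $F^*F=1+O(h^{l+1})$. This is possible because $F^*F$ is positive. Since $QF^*F=F^*PF$ is Hermitian, $Q^{(l+1)}$ is then real. We next choose $\Im b$ so that $Q^{(l+1)}$ is independent of $\theta$ modulo $O(|I|^m)$. This involves finitely many equations for $\omega\cdot\partial_\theta$, which have analytic solutions since $\omega$ is Diophantine. At the end $G=(2\pi)^{-2}+O(h^m)$ in a strip. As $h|k|\le2\rho$, this gives (a) for some $s\le r_*/4$ and all small $\rho$.

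\emph{Extension.} Replace each $Q_k$ by its Taylor polynomial of degree $n'=\lfloor\rho/2h\rfloor$. This changes it by $\Oe$ on $B_\rho$. If a function is bounded by $1$ for $|J|\le r_*/4$, its Taylor polynomial is bounded for $|\Im J|\le\rho$ by
$$C\max(1,8|J|/r_*)^{n'}\le C\exp\Big(\frac{4\rho}{r_*h}(|\Re J|-2\rho)_+\Big).$$
We take $4\rho/r_*\le s/4$. Let $K$ be the Taylor polynomial of degree $m-1$ of $\sum_{l<m}h^lQ^{(l)}$. Let $R$ consist of the remaining terms of that sum for which $|k|$ and the degree are at most $h^{-1/4}$. Then $R=O(|J|^m)$, and the displayed bound, used with degrees $h^{-1/4}$ and $n'$, gives (c) and (d).
\end{proof}

We use two standard facts from the smooth calculus \cite{MS,Zw}. On vectors supported in $B_{\rho/2}$, the operator $F^*\Op_h(b)F$ has symbol $b\circ\kappa$, up to $O(h)$ in norm. Also, $F^*$ is microlocally invertible on $\kappa(\T^2\times B_{\rho/2})$.

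\section{Weighted estimates in the action variables}\label{weights}

Put $\alpha=\partial_1K/\partial_2K-\omega_1/\omega_2$. By the first condition in \eqref{twist}, $(K-E,\alpha)$ is a system of coordinates on $B_\rho$ for small $\rho$. It equals $O(h)$ at $I=0$.

\subsection{The admissible values of $h$}

\begin{lem}\label{speed}
There is a set $\cH$ with $|(0,b]\setminus\cH|=O(b^{N-6})$ such that the following holds for $h\in\cH$ and $\lambda\le E+1$. If $w_1,w_2$ are unit vectors with $\|(P-\lambda)w_i\|\le4h^N$, then
$$|\langle Vw_1,w_1\rangle-\langle Vw_2,w_2\rangle|\le Ch.$$
\end{lem}

\begin{proof}
Let $h\in[b,2b]$ with $b$ dyadic, and put $\eta=2(2b)^{N-1}$, $\tau=b\eta$. Let $\mathcal E_k(t)$ be the sum of the lowest $k$ eigenvalues of $-t\Delta_g+V$. It is the minimum of the trace over $k$-dimensional subspaces, so it is increasing and concave in $t$. By Weyl's law only $k\le Cb^{-2}$ matter, and then $\mathcal E_k'\le Cb^{-4}$ for $t\ge b^2/2$. The second difference $m_k(t)=2\mathcal E_k(t)-\mathcal E_k(t+\tau)-\mathcal E_k(t-\tau)$ is therefore non-negative, with
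$$\int_{b^2}^{4b^2}m_k\,dt\le C\tau^2b^{-4}.$$
Remove those $h$ for which $m_k(h^2)>\eta$ for some such $k$. Their measure is at most $C\eta b^{-5}=O(b^{N-6})$.

Up to errors $O(h)$, we may assume that $w_1,w_2$ lie in the spectral subspace of $[\lambda-h^{N-1},\lambda+h^{N-1}]$. Let $k$ be the lowest index of an eigenvalue in that interval. Test $\mathcal E_k(h^2+\tau)$ with the first $k-1$ eigenfunctions and $w_1$, and test $\mathcal E_k(h^2-\tau)$ with the same eigenfunctions and $w_2$. This gives
$$\tau(\|dw_2\|^2-\|dw_1\|^2)\le m_k(h^2)+2\eta\le3\eta.$$
By symmetry, the kinetic energies $h^2\|dw_i\|^2$ differ by at most $6h$. The total energies differ by at most $\eta$.
\end{proof}

From now on $h\in\cH$, and $\lambda$ is real with $|\lambda-K(I_0)|\le h^{N+1}$.

\begin{lem}\label{virial}
If $v$ is a unit vector supported in $B_t$, $t\le\rho/4$, and $\|(Q-\lambda)v\|\le h^N$, then
$$\Big|\sum_I\alpha(I)|v(I)|^2\Big|\le C(t^2+h).$$
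\end{lem}

\begin{proof}
Pairing $\xi\,dx$ with $H_p$ gives $2(p-V)=(A+I)\cdot\partial_I(p\circ\kappa)+H_pf$. Hence
\begin{equation}\label{Vexp}
V=\bar V+c_1(p-E)+c_2\alpha(I)-\tfrac12H_pf+O(|I|^2+h),
\end{equation}
where $c_2\ne0$ by the second condition in \eqref{twist}. By Proposition \ref{reduce}, $w=Fv$ satisfies $\|w\|=1+O(h^m)$ and $\|(P-\lambda)w\|\le2h^N$. The symbols $p-E$ and $H_pf$ thus have expectation $O(h)$ in $w$, so
$$\langle Vw,w\rangle=\bar V+c_2\sum\alpha(I)|v(I)|^2+O(t^2+h).$$
In the same way $\|(P-K(I_0))e_{I_0}\|=O(h^m)$ and $\langle Ve_{I_0},e_{I_0}\rangle=\bar V+O(h)$. Now apply Lemma \ref{speed}.
\end{proof}

\subsection{A normal form on a Cantor set}
Let $h^{1/40}\le\delta\le\delta_0$, with $\delta_0$ small and fixed, and let $\alpha_*=\pm4\delta$. Define
$$\cC=\big\{t\in[\alpha_*-\delta,\alpha_*+\delta]:\ |k_1(t+\omega_1/\omega_2)+k_2|\ge\delta^2|k|^{-3}\text{ for all }k\ne0\big\}.$$
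The complement of $\cC$ in this interval has measure $O(\delta^2)$.

\begin{lem}\label{normal}
There are a unitary symbol $U$, with $\|U^{\pm1}\|_{s,r}\le e^{\delta^2/h}$ for some $r>0$, and a real function $\tilde\alpha$, with $\|\tilde\alpha-\alpha\|_{C^1(B_\rho)}\le\delta^2$, such that $\tilde Q=UQU^*$ satisfies
\begin{equation}\label{offd}
|\tilde Q(I,I')|\le C\exp\Big(-\frac sh|I-I'|+\frac s{4h}\dist\big(\tfrac12(I+I'),B_\rho\big)\Big).
\end{equation}
If $I\ne I'$ lie in $B_\rho$ and the segment $[I,I']$ meets $\cG=\{|K-E|\le3\delta,\ \tilde\alpha\in\cC\}\subset B_\rho$, then
\begin{equation}\label{gap}
|\tilde Q(I,I')|\le Ch^{N+2}e^{-s|I-I'|/2h}.
\end{equation}
\end{lem}

\begin{proof}
Put $L=h^{-1/2}$, $r_0=\delta^{10}$, $s_0=2s$, and
$$r_{j+1}=r_j^{5/4},\qquad \sigma_j=r_j^{1/20},\qquad n_j=r_j^{-1/10},\qquad s_{j+1}=s_j-3\sigma_j.$$
Then $s_j\ge3s/2$. We conjugate $K+R$ successively to real symbols $K_j(I)+R_j$, starting from $K_0=K$. Define $\alpha_j$ from $K_j$ as $\alpha$ is defined from $K$, and let $\cG_j=\{|K-E|\le3\delta,\ \alpha_j\in\cC\}$. The induction hypothesis is
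\begin{equation}\label{ind}
\|R_j\|^{\cG_j,L}_{s_j,r_j}\le r_j^\mu,\qquad |K_{i+1}-K_i|\le Cr_i^\mu\ \text{ for }|\Im I|<4r_{i+1},\ i<j.
\end{equation}
It holds for $j=0$ by Proposition \ref{reduce}(c), since $\cG_0\subset B_{C\delta}$. It implies that the derivatives of $K_j-K$ of order at most two are $O(\delta^3)$ for $|\Im I|<r_j$.

Suppose $r_j\ge h^{1/4}$. Let $d_k(I)=h^{-1}(K_j(I+hk/2)-K_j(I-hk/2))$. On the set $\Omega=\{|\Im I|<r_j,\ \dist(\Re I,\cG_j)<r_j\}$ we have, for $0<|k|\le n_j$,
$$|d_k|\ge c\delta^2n_j^{-3}-Cn_j(r_j+hn_j)\ge cr_j^{1/2}.$$
Choose an even real function $\Gamma$ whose Fourier transform is in $C_c^\infty(\R^2)$ and equals $1$ near $0$. For $b$ holomorphic on $\Omega$, put
$$\cS b(I)=r_{j+1}^{-2}\int_{\Omega\cap\R^2}\Gamma\big((I-J)/r_{j+1}\big)\,b(J)\,dJ.$$
This function is entire, and bounded by $C\sup_\Omega|b|$ for $|\Im I|<4r_{j+1}$. Convolution with $\Gamma$ reproduces polynomials. Taylor expansion at $\Re I$ therefore gives, in the same strip and for every $l$,
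\begin{equation}\label{smooth}
|\cS b-b|\le C_l(r_{j+1}/r_j)^l\sup_\Omega|b|\qquad\text{if }\dist(\Re I,\cG_j)\le r_j/2.
\end{equation}
Define $K_{j+1}=K_j+\cS R_{j,0}$, and let $X_j$ be the real symbol with coefficients $\cS(R_{j,k}/(id_k))$ for $0<|k|\le n_j$. Then $\|X_j\|_{s_j,4r_{j+1}}\le Cr_j^{\mu-1/2}$.

Apply Lemma \ref{lie} to $X_j$, with $(s,s',r,r')$ there equal to $(s_j-2\sigma_j,\sigma_j,3r_{j+1},r_{j+1})$. Since $hL\le\sigma_j$, we have $\epsilon\le r_j^{\mu-2}$. The new remainder is
$$R_{j+1}=Z+O(r_j^{2\mu-4})\ \text{ in }\|\cdot\|^{\cG_j,L}_{s_{j+1},2r_{j+1}},\qquad Z=\ad K_j+R_j-\cS R_{j,0},$$
where $(\ad K_j)_k=-id_kX_{j,k}$. In this norm $Z=O(r_j^{2\mu})$, for three reasons. The modes $|k|>n_j$ gain a factor $e^{-3\sigma_jn_j}$. The other modes are controlled by \eqref{smooth} where $\dist(\Re I,\cG_j)\le r_j/2$. Elsewhere, reducing $r_j$ to $2r_{j+1}$ in the weight gains $e^{-Lr_j/4}\le e^{-1/(4r_j)}$.

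The maps $(K-E,\alpha_j)$ are uniformly bi-Lipschitz, and $|\alpha_{j+1}-\alpha_j|\le Cr_j^\mu/r_{j+1}$. Hence $\cG_{j+1}\subset\cG_j+B_{r_{j+1}}$, and \eqref{ind} follows for $j+1$.

Stop at the first $j$ with $r_j<h^{1/4}$. Then $r_j\ge h^{5/16}$ and $r_j^\mu\le h^{N+2}$. Let $U=e^{iX_{j-1}/h}\cdots e^{iX_0/h}$ and $\tilde\alpha=\alpha_j$. Lemma \ref{lie} also applies at every step with $L=s/4h$, if each $s_i$ is reduced by $s/4$. Thus $\tilde Q=O(1)$ and $UR'U^*=O(h^m)$ in $\|\cdot\|^{B_\rho,s/4h}_{s,r_j}$. This proves \eqref{offd}. For $|I-I'|\le r_j$, \eqref{gap} follows from $\tilde Q=K_j+R_j+UR'U^*$. For $|I-I'|>r_j$ it follows from \eqref{offd}.
\end{proof}

\subsection{The weight function}

\begin{prop}\label{decay}
There are $\sigma\in(0,s/2]$ and $\delta_1>0$ with the following property. If $Pu=\lambda u$ and $\|u\|=1$, then $v=F^*u$ satisfies
$$|v(I)|\le(h|v(I_0)|+h^3)\,e^{-\sigma|I-I_0|/h},\qquad I\ne I_0,\quad |I|\le\delta_1.$$
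\end{prop}

\begin{proof}
We have $\|v\|\le2$, and $(Q-\lambda)v=\Oe$ on $B_{\rho/2}$. We first prove
\begin{equation}\label{large}
|v(I)|\le h^{-C}e^{-c|I|/h},\qquad C_0h^{1/40}\le|I|\le\delta_1.
\end{equation}

\emph{Off the energy curve.} Let $I_*$ be small, with $|I_*|\ge h^{1/2}$ and $|K(I_*)-E|\ge|\alpha(I_*)|/12$. On a ball of radius $c|I_*|$ about $I_*$ we have $|K-\lambda|\ge c|I_*|$. There Proposition \ref{reduce}(d) gives
$$|v(I)|\le C|I_*|^{m-1}\sum_{I'}e^{-s|I-I'|/h}|v(I')|+\Oe.$$
Hence $Y=\sup_Ie^{-s|I-I_*|/2h}|v(I)|$ satisfies $Y\le\frac12Y+Ce^{-c|I_*|/h}$, and so
\begin{equation}\label{ell}
|v(I_*)|\le Ce^{-c|I_*|/h}.
\end{equation}

\emph{Along the energy curve.} Now let $|K(I_*)-E|<|\alpha(I_*)|/12$, with $I_*$ in the range of \eqref{large}. Apply Lemma \ref{normal} with $\alpha_*=\alpha(I_*)=\pm4\delta$. For a small constant $t_0$, define
\begin{gather*}
\beta(t)=\min\big(|\cC\cap(-\infty,t]|,\,|\cC\cap[t,\infty)|\big),\\
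W=t_0\min\big(\beta(\tilde\alpha),\,(3\delta-|K-E|)_+\big),
\end{gather*}
and extend $W$ by zero outside $B_\rho$. Then $0\le W\le t_0\delta$, $\operatorname{Lip}W\le s/4$ and $W(I_*)\ge t_0\delta/2$. On $\supp W$ we have $|\alpha-\alpha_*|\le\delta+\delta^2$. Moreover, \emph{$W$ is constant on every segment in $\{|K-E|\le2\delta\}$ that misses $\cG$.}

Let $D=\{|K-E|\le\delta,\ |\alpha-\alpha_*|\le2\delta\}$, and let $D'$ be its $c_0\delta$-neighbourhood. Here $c_0$ is small, and $t_0$ is chosen after $c_0$. Put
$$v_1=1_Dv,\qquad v_2=Uv_1,\qquad v_3=U^*e^{W/h}v_2.$$
Then
\begin{equation}\label{comm}
U(Q-\lambda)v_3=e^{W/h}U(Q-\lambda)v_1+[\tilde Q,e^{W/h}]v_2.
\end{equation}

For $I\in\supp W$, the entry $((Q-\lambda)v_1)(I)$ is, up to $\Oe$, a sum of terms $\pm Q(I,I')v(I')$ with exactly one of $I,I'$ in $D$. Either $|I-I'|\ge c_0\delta$, or $|K(I')-E|\ge\delta/2$ and $|\alpha(I')|\le6\delta$. In the second case \eqref{ell} applies. So the entry is $O(h^{-C}e^{-c\delta/h})$, and for small $t_0$ the first term on the right of \eqref{comm} has norm at most $h^{-C}e^{\delta^2/h}$.

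The bounds on $U^{\pm1}$, used with the weight $e^{s\dist(\cdot,D)/h}$, give
$$\|e^{s\dist(\cdot,D)/2h}(1-1_{D'})v_i\|\le e^{-t_0\delta/h},\qquad i=2,3.$$
Since $Q$ and $\tilde Q$ both satisfy \eqref{offd}, these tails contribute $O(1)$ to the left side of \eqref{comm} and to the commutator. So do the commutator entries with $I'\in D'$ and $|I-I'|>c_0\delta$. For each remaining entry, $[I,I']\subset\{|K-E|\le2\delta\}$. Then either $W(I)=W(I')$ and the entry vanishes, or \eqref{gap} applies. By Schur's test,
$$\|[\tilde Q,e^{W/h}]v_2\|\le Ch^{N+2}\|v_3\|+C.$$

On $D'\subset B_{C\delta}$ the function $\alpha$ has constant sign and $|\alpha|\ge\delta$. Lemma \ref{virial} therefore forces $\|(Q-\lambda)1_{D'}v_3\|\ge h^N\|1_{D'}v_3\|$. Altogether,
$$h^N\|v_3\|\le Ch^{N+2}\|v_3\|+h^{-C}e^{\delta^2/h}.$$
Hence $\|e^{W/h}v_1\|\le e^{\delta^2/h}\|v_3\|\le h^{-C}e^{2\delta^2/h}$. Since $W(I_*)\ge t_0\delta/2$ and $\delta\asymp|I_*|$, this completes the proof of \eqref{large}.

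\emph{Small scales.} Let $I\ne I_0$ and $|I|\le C_0h^{1/40}$. The bound in Proposition \ref{reduce}(d) is then $Ch^{N+2}e^{-s|I-I'|/h}$. We claim that $|K(I)-\lambda|\ge h^N/2$. Otherwise Lemma \ref{virial} applies to the unit vector at $I$ and gives $|\alpha(I)|\le C(|I|^2+h)$. As $K(I)-E=O(h)$, this forces $I=I_0+hk$ with $k$ bounded. But then $|K(I)-K(I_0)|=h|\omega\cdot k|+O(h^2)\ge ch$, a contradiction. The equation now yields
$$|v(I)|\le Ch^2\sum_{I'}e^{-s|I-I'|/h}|v(I')|+\Oe.$$
Let $Y$ be the supremum of $e^{\sigma|I-I_0|/h}|v(I)|$ over $I\ne I_0$ in $B_{\delta_1}$. For small $\sigma$, the last inequality and \eqref{large} give $Y\le Ch^2(|v(I_0)|+Y)+O(h^\infty)$.
\end{proof}

\subsection{WKB states with holomorphic amplitude}
Since $(P-K(I_0))e_{I_0}=O(h^m)$, Weyl's law provides a normalized eigenfunction $u$ with eigenvalue $\lambda=K(I_0)+O(h^m)$ and $|\langle u,e_{I_0}\rangle|\ge ch$. Let $v=F^*u$ and $v_1=1_{B_{\delta_1}}v/v(I_0)$. Then $(Q-\lambda)v_1=\Oe$ on $B_{\rho/2}$. This follows from the equation for $v$ on $B_{\delta_1/2}$, and from Proposition \ref{decay} outside that ball.

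Put $v_*=(F^*F)^{-1}v_1$. By Propositions \ref{decay} and \ref{reduce}(a), and a Neumann series,
\begin{equation}\label{coef}
|v_*(I_0+hk)-\delta_{k0}|\le Che^{-\sigma|k|}.
\end{equation}
Discard the entries with $|I|>\min(\sigma/4,\rho/2)$ and set $w_h=Fv_*$. Then $F^*w_h=v_1+\Oe$. Proposition \ref{reduce}(b) gives both
$$F^*(P-\lambda)w_h=\Oe\ \text{ on }B_{\rho/2},\qquad (P-\lambda)w_h=F(Q^*-\lambda)v_*+\Oe.$$
The vector $(Q^*-\lambda)v_*$ is exponentially small outside $B_{\rho/2}$. Pairing the second relation with $(P-\lambda)w_h$ thus shows that $\|(P-\lambda)w_h\|=\Oe$. Finally, by \eqref{coef},
$$\sum_kv_*(I_0+hk)\,e^{|I_0+hk|^2/2h}e^{ik\cdot z}=1+O(h),\qquad |\Im z|\le\sigma/2.$$
Inserting this in \eqref{eI}, we arrive at the following result.

\begin{theo}\label{thm1}
Let $\cT$ be a non-degenerate KAM torus. For small $h\in\cH$ there are an eigenvalue $E(h)=E+O(h)$ of $P$ and a function
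\begin{equation}\label{wkb}
w_h(y)=h^{-1}\int_{\T^2}e^{i(\phi(z,y)+I_0\cdot z)/h}\big(e^{a_0(z,y)}+h\,b(z,y;h)\big)\chi(z,y)\,dz
\end{equation}
such that $\|w_h\|=1+O(h)$ and $\|(P-E(h))w_h\|=\Oe$. The functions $\phi$ and $a_0$ are independent of $h$, and $b$ is holomorphic and uniformly bounded on a fixed complex neighbourhood of $\supp\chi$.
\end{theo}

\subsection{True eigenfunctions}
Assume now that $\cT$ is isolated. Let $\mathcal X$ be the spectral subspace of $P$ for $|\lambda-K(I_0)|\le h^{N+1}$. It contains $w_h$ and $\bar w_h$ up to $\Oe$. We claim that it is spanned by the projection of $w_h$ if $\cT=\cT^-$, and by the projections of $w_h$ and $\bar w_h$ otherwise.

If not, along a sequence $h\to0$ there are unit vectors $u'\in\mathcal X$ orthogonal to these functions. Since $w_h=e_{I_0}+O(h)$, we have $F^*u'(I_0)=O(h)$. Expand $u'$ in $O(h^{-2})$ eigenfunctions and apply Proposition \ref{decay} with the Cauchy--Schwarz inequality. This gives
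$$|F^*u'(I)|\le Che^{-\sigma|I-I_0|/h}\quad\text{on }B_{\delta_1}.$$
If $\cT\neq\cT^-$, the same holds for $\bar u'$. So, in a fixed neighbourhood of $\cT\cup\cT^-$, the function $u'$ is microlocally $o(1)$ and has no semiclassical wavefront set off the tori.

For each of the finitely many components $\mathcal R$ of $\Sigma_E\setminus(\cT\cup\cT^-)$, the set $\operatorname{WF}_h(u')\cap\mathcal R$ is therefore compact. Choose $\chi_{\mathcal R}\in C_c^\infty(T^*M)$ equal to $1$ near it, with $\supp\chi_{\mathcal R}\cap\Sigma_E\subset\mathcal R$. The functions $\Op_h(\chi_{\mathcal R})u'$ are $O(h^{N+1})$ quasimodes with sum $u'+o(1)$. Along a subsequence, one of them has norm bounded below. After normalization, it has a defect measure that is an invariant probability measure supported in $\mathcal R$. Comparing with $e_{I_0}$ in Lemma \ref{speed}, we see that this measure gives $V$ the mean $\bar V$. This contradicts Definition \ref{iso} and proves the claim.

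When $\cT\ne\cT^-$, the quasimodes $w_h$ and $\bar w_h$ are almost orthogonal. Exponentially small errors pass from $L^2$ to every $C^k$ norm by interpolation. This proves the next theorem.

\begin{theo}\label{thm2}
Let $\cT$ be an isolated, non-degenerate KAM torus, and let $h\in\cH$ be small. Then $\dim\mathcal X=1$ if $\cT=\cT^-$. Otherwise $\dim\mathcal X=2$, and the two eigenvalues differ by $\Oe$. Every real normalized eigenfunction $u_h\in\mathcal X$ satisfies
$$u_h=\Re(c_hw_h)+\Oe\quad\text{in }C^2(M),$$
for some constant with $|c_h|\asymp1$. If $\cT=\cT^-$, the real part may be omitted.
\end{theo}

\section{Decay rates, restrictions and nodal intersections in forbidden regions}\label{forbidden}

Let $u_h$ be as in Theorem \ref{thm2}. In a chart of $M$, Taylor's formula shows that $\phi$ differs from
$$\phi_0(z,y)=S(z)+\xi(z)\cdot(y-x(z))$$
by a quadratic form in $y-x(z)$ whose matrix has positive imaginary part. Hence, for real $y$,
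\begin{equation}\label{lower}
\Im\phi\ge\Im\phi_0+c|y-\Re x(z)|^2-C|\Im x(z)|^2.
\end{equation}
Each solution of $x(z)=y$ is a critical point of both phases, with critical value $S(z)$. For $y$ close to a point $x_0$, we have $\Im\phi\ge c$ outside small neighbourhoods of the real solutions of $x(z)=x_0$. In those neighbourhoods we may therefore displace the contour in \eqref{wkb} slightly, with error $\Oe$. We keep $y$ so close to $x_0$ that $\psi(y)<c/2$.

\subsection{Tori that miss the caustic}
If $\pi(\cT)\cap\Lambda_E=\emptyset$, then $u_h=\Oe$ near $\{V\ge E\}$. Choose $\epsilon$ small, and a cutoff $\chi_1$ equal to $0$ where $V\le E+\epsilon$ and to $1$ where $V\ge E+2\epsilon$. Agmon's energy inequality \cite{Hel} gives
$$\|e^{(1-\epsilon)d_E/h}\chi_1u_h\|\le C\|e^{(1-\epsilon)d_E/h}[P,\chi_1]u_h\|\le Ce^{-c/2h}.$$
If $\epsilon\max d_E\le c/4$, elliptic regularity then yields $|u_h|\le e^{-(d_E+c')/h}$ near $\{V\ge E\}$.

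\subsection{Tori that touch the caustic}
Suppose $x_0\in\pi(\cT)\cap\Lambda_E$. The only point of $\Sigma_E$ over $x_0$ is $(x_0,0)$, and we place it at $\theta=0$. Its orbit is dense in $\cT$ and symmetric under time reversal. Hence $x(\theta)$ is even and $\xi(\theta)$ is odd. In particular $\cT=\cT^-$, and $\xi$ vanishes exactly at the four points with $\theta=-\theta$.

Since $dx(0)=0$, we can use $\xi$ as a coordinate on $\cT$. Then
$$x=x_0-\nabla\Gamma(\xi),\qquad \phi_0=\xi\cdot(y-x_0)+\Gamma(\xi)+\mathrm{const},$$
where $\Gamma=\Gamma_3+O(|\xi|^5)$ is odd and $\Gamma_3$ is cubic. Put $\eta_0=dV(x_0)$. The quadratic terms of the equation $p=E$ read
$$|\xi|_g^2=\eta_0\cdot\nabla\Gamma_3(\xi)=\tfrac12\langle\Gamma_3''(\eta_0)\xi,\xi\rangle.$$
Thus $\Gamma_3''(\eta)\ge c|\eta|$ in a convex open cone about $\eta_0$. Restrict $\eta$ to the part of this cone near $0$. The map $\eta\mapsto y=x_0-\nabla\Gamma(i\eta)$ is real, and it is the gradient of a function with positive definite Hessian. It is therefore a diffeomorphism onto an open sector $\cO$ with vertex $x_0$. On $\cO$ we have $d\psi=\eta$ and $|d\psi|_g^2=V-E>0$.

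Use the contour $\xi=\varsigma+i\eta$ with $\varsigma$ real. On it, the Hessian of $\Im\phi_0$ in $\varsigma$ is at least $c|\eta|$, and $|\Im x|\le C|\eta||\varsigma|$. By \eqref{lower},
$$\Im\phi\ge\psi(y)+c|\eta||\varsigma|^2.$$
Stationary phase now gives $|w_h|\asymp e^{-\psi/h}$ on compact subsets of $\cO$, and the same holds for $u_h$.

It follows from \eqref{agmon} that $\psi\ge d_E$. Close to $\Lambda_E$ on the forbidden side, $d_E$ is smooth, and the graph of its differential is the flow-out of $\Lambda_E\times\{0\}$ under the Hamiltonian $|\eta|_g^2-V$ \cite[\S10]{HS}. The surface $\{(x_0-\nabla\Gamma(i\eta),\eta):|\eta|\text{ small}\}$ is invariant under this flow, and it meets the zero section only at $(x_0,0)$. Let $\gamma$ be the projection of the trajectory leaving that point. Along $\gamma$ the functions $\psi$ and $d_E$ have the same differential, and both tend to $0$ at $x_0$, so they agree. Conversely, if $\psi(y)=d_E(y)$, the differentials agree at $y$. The backward trajectory then reaches the zero section, so $y\in\gamma$. Since $\psi-d_E=O(\dist(\cdot,\gamma)^2)$ locally, $e^{d_E/h}|u_h|$ is bounded below on a tube of width $h^{1/2}$ about any compact piece of $\gamma\cap\cO$.

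\subsection{Folds}
Call $x_0$ a \emph{fold point} if the fibre of $\cT\cup\cT^-$ over $x_0$ consists of two points $\pm\xi_0$, $\xi_0\ne0$, at which the projection has a Whitney fold. In suitable analytic coordinates on $\cT$ and $M$ we then have $x(z)=(z_1,-z_2^2)$. Since $\cT$ is an embedded Lagrangian, $\partial_{z_2}\xi_2(0)\ne0$. We make it positive by changing the sign of $z_2$ if necessary.

Let $\cO$ consist of the points $y=(y_1,t^2)$ near $0$ with $t>0$. Take the solution $z=(y_1,it)$, for which $\psi\asymp t^3$, and the contour $z_1\in\R$, $z_2=\varsigma+it$. On this contour $t^{-1}\Im\phi_0$ is smooth down to $t=0$ and is critical at $(z_1,\varsigma)=(y_1,0)$. Its second derivative in $\varsigma$ is close to $2\partial_{z_2}\xi_2(0)$. Hence
$$\Im\phi_0\ge\psi+t\big(c\varsigma^2-C(z_1-y_1)^2\big).$$
As $y-x(z)=(y_1-z_1,\varsigma^2+2it\varsigma)$, \eqref{lower} gives
$$\Im\phi\ge\psi+c\big((z_1-y_1)^2+t\varsigma^2\big).$$
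By stationary phase, this fold contributes $be^{iS/h}$ to $w_h$, with $|b|\asymp1$ and $|db|\le C$ locally in $\cO$.

If $\cT=\cT^-$, there are two contributions, and $u_h=b_+e^{iS/h}+\overline{b_-e^{iS/h}}+\Oe$. Since $u_h$ is real and $d\Re S$ is close to $\xi_0\neq0$, the imaginary part of this relation and its derivative give $b_+-b_-=O(h)$. In both cases the exponentially small error can be absorbed into the amplitude. The three situations are collected in the following theorem.

\begin{theo}\label{thm3}
Let $u_h$ be as in Theorem \ref{thm2}.
\begin{enumerate}
\item[(i)] If $\pi(\cT)$ misses $\Lambda_E$, then $|u_h|\le e^{-(d_E+c)/h}$ on a neighbourhood of $\{V\ge E\}$.
\item[(ii)] Otherwise $\pi(\cT)\cap\Lambda_E$ consists of four points. On compact subsets of each of the sectors $\cO\subset\{V>E\}$ at these points,
$$C^{-1}e^{-\psi/h}\le|u_h|\le Ce^{-\psi/h}.$$
One has $\psi=d_E$ on $\gamma\cap\cO$ and $\psi>d_E$ on $\cO\setminus\gamma$. For every open set $\mathcal A$ meeting $\gamma\cap\cO$, $\|e^{d_E/h}u_h\|_{L^2(\mathcal A)}\ge ch^{1/4}$.
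\item[(iii)] On compact subsets of the region $\cO$ beyond a fold point,
$$u_h=\Re(b_he^{iS/h}),\qquad C^{-1}\le|b_h|\le C,\quad |db_h|\le C.$$
\end{enumerate}
\end{theo}

In case (iii), $u_h=|b_h|e^{-\psi/h}\cos(\Re S/h+\arg b_h)$. Along an arc on which $d\Re S\ne0$, the argument of the cosine is monotone, with derivative comparable to $h^{-1}$. This counts the zeros. It also provides, within distance $O(h)$ of a minimum point of $\psi$, a subarc of length $ch$ on which the cosine has modulus at least $\frac12$. We obtain the last theorem.

\begin{theo}\label{thm4}
Let $H$ be a compact smooth arc in one of the regions $\cO$. In case (iii), assume that $\Re S|_H$ has no critical point. Then, for $1\le q\le\infty$,
$$ch^{1/q}e^{-\min_H\psi/h}\le\|u_h\|_{L^q(H)}\le Ce^{-\min_H\psi/h}.$$
In case (ii), $u_h$ has no zeros on $H$. In case (iii), their number is given by \eqref{up3}.
\end{theo}

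\section{The conditions on the torus: examples}\label{examples}

\subsection{Stability}
Suppose that for $(g_0,V_0)$ the surface $\Sigma_E$ is foliated by a one-parameter family of invariant tori $\cT_\ell$, closing up on two periodic orbits. Suppose also that all invariant probability measures on $\cT_\ell$ give $V_0$ the same mean $\bar V(\ell)$. By \eqref{Vexp} with $h=0$, the second condition in \eqref{twist} means $\bar V'(\ell)\ne0$. Let $\cT$ be a non-degenerate KAM torus of the family whose mean is shared by no leaf other than $\cT^-$.

We claim that every analytic pair $(g,V)$ close enough to $(g_0,V_0)$, uniformly on a fixed complex neighbourhood of $M$, has an isolated non-degenerate KAM torus near $\cT$. By the isoenergetic KAM theorem \cite[\S6.3]{AKN}, a Diophantine torus with twist persists at the same energy, with proportional frequencies and with $\kappa$ analytically close to the original one. So \eqref{twist} persists, and \eqref{Vexp} holds uniformly.

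Apply the same theorem to two further tori close to $\cT$, one on each side, and to their time reversals. For an ergodic measure between $\cT$ and one of these tori, \eqref{Vexp} shows that the mean of $V-\bar V$ is non-zero, with the same sign as in the unperturbed system on that side. The same is true near $\cT^-$. The other ergodic measures off $\cT\cup\cT^-$ are confined away from both tori. As $(g,V)\to(g_0,V_0)$, their weak limits are invariant for the unperturbed flow, so their means also have the unperturbed sign. This sign is constant on each component of $\Sigma_E\setminus(\cT\cup\cT^-)$, which proves the claim. Fold points persist as well.

\subsection{An open set where control fails}
Take the spherical pendulum, which belongs to the class considered in \cite[\S5]{TW}. Here $M$ is the unit sphere, $V_0=z$ is the height, $-1<E<1$, and $\ell$ is the angular momentum. On $\cT_\ell$,
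$$\dot z^2=4(E-z)(1-z^2)-4\ell^2.$$
So $z-E/3$ is a Weierstrass function, with $g_2$ constant and $g_3=4\ell^2+\mathrm{const}$. The classical Picard--Fuchs equations for its periods give, for $\nu=\bar V(\ell)-E/3$,
$$\frac{d\nu}{dg_3}=-\frac{12g_2\nu^2+36g_3\nu+g_2^2}{4(g_2^3-27g_3^2)}.$$
The numerator has discriminant $-48(g_2^3-27g_3^2)<0$. Hence $\bar V$ has negative derivative in $\ell^2$.

The azimuthal advance in one period of $z$ is analytic in $\ell>0$. It tends to $\pi$ as $\ell\to0$, and to $2\pi(1+3z_0^2)^{-1/2}>\pi$ at the circular orbit of height $z_0$. It is therefore non-constant, and non-degenerate KAM tori are dense in the family. For $\ell\ne0$, the set $\pi(\cT_\ell)$ is an annulus bounded by fold points and disjoint from $\Lambda_E$. Theorem \ref{thm3}(i) and (iii) thus apply to all sufficiently small analytic perturbations, with no symmetry required.

\subsection{An open set where the torus reaches the caustic}
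On the flat torus, take
$$V_0=(1-\cos x_1)+(1-\cos x_1)^2+(1-\cos x_2),$$
and let $E>0$ be small. In action variables $p=K_1(J_1)+K_2(J_2)$. The quartic Taylor coefficients of the two potentials are $5/24$ and $-1/24$, so $K_1'(0)=K_2'(0)$ and $K_1''(0)=-5K_2''(0)>0$. The two expressions in \eqref{twist} are
$$K_1''\omega_2^2+K_2''\omega_1^2,\qquad J_1K_1''\omega_2-J_2K_2''\omega_1,$$
and both are positive on $\Sigma_E$. Hence $\bar V$ is strictly monotone, and every Diophantine torus qualifies. The circle $\Lambda_E\times\{0\}$ has points on both sides of such a torus, so it still meets the torus after perturbation. Theorem \ref{thm3}(ii) therefore applies to all nearby analytic pairs $(g,V)$.

\end{document}
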